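# Out of Sight: Synthesis of Asynchronous Automata up to Bisimulation Is Undecidable for Two Agents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zielonka's theorem tells which regular languages can be implemented by finite-state agents that synchronise on shared actions. Its branching-time counterpart asks whether a given finite transition system is bisimilar to such an implementation. We settle this open problem by showing that it is undecidable, already for two agents and three actions. We also classify all distributed alphabets: the problem is decidable exactly when dependence of actions is transitive.

## 1 Distributed Implementations

A specification describes a system as a whole. An implementation divides the state of the system among agents, none of whom notices an action in which it takes no part. This paper is about when such a division is possible with finite memory.

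As an example, consider a staircase lamp. Ann toggles it from downstairs (action $a$) and Bob from upstairs (action $b$). They can meet on the landing (action $c$) only when it is lit. This specification has two states. Neither agent can store the current one, because the other changes it unseen. Yet there is an implementation: each remembers the position of their own switch, and $c$ is enabled when the positions differ. It has four global states. It is not isomorphic to the specification, but it is bisimilar to it.

A *distributed alphabet* consists of a finite set of agents, a finite set $\Sigma$ of actions, and a nonempty coalition $loc(\sigma)$ for each $\sigma\in\Sigma$. Two actions are *dependent* if their coalitions intersect, and *independent* otherwise.

**Definition 1.** An *asynchronous automaton* gives each agent a set of local states, one of them initial. It gives each action $\sigma$ a binary relation on the tuples of local states of $loc(\sigma)$. A global state is a tuple of local states of all agents, and $q\xrightarrow{\sigma}q'$ holds under two conditions:

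1. **locality:** the restrictions of $q$ and $q'$ to $loc(\sigma)$ are in the relation of $\sigma$;
2. **concealment:** $q$ and $q'$ agree outside $loc(\sigma)$.

The automaton is *finite* if all sets of local states are finite.

A *bisimulation* between two transition systems is a relation such that, from related states, each transition of either system is matched by an equally labelled transition of the other, with related targets. An automaton *implements* a transition system $S$ if some bisimulation relates their initial states. The *synthesis problem* asks whether a given finite $S$ has a finite implementation.

**Theorem 1.** *Fix a distributed alphabet. If dependence is transitive, then the synthesis problem is decidable in polynomial time. Otherwise, it is $\Sigma^0_1$-complete.*

In particular, the problem is undecidable over the alphabet of the lamp.

Section 2 reviews earlier work. Sections 3 to 5 turn a set of tiles into a specification. Sections 6 and 7 build a finite implementation whenever the tiles cannot cover the plane. The appendix contains the converse direction, two auxiliary lemmas, and the decidable case.

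## 2 Equivalences and Concealment

Asynchronous automata are due to Zielonka [1987]. Synthesis up to bisimulation was posed by Castellani, Mukund and Thiagarajan [1999] for products of transition systems, and solved by them for deterministic implementations. Mukund [2002] treats both products and asynchronous automata. Heljanko and Ştefănescu [2005] study the complexity of synthesis up to isomorphism, up to language equivalence, and, for deterministic implementations, up to bisimulation. To our knowledge, the general bisimulation problem for asynchronous automata has remained open. Recent work gives sufficient conditions in a related model [ter Beek et al., 2025] or lets the communication structure change [Abd Alrahman and Piterman, 2025].

In the different problem of *controlling* a given automaton, acyclic architectures, and hence two agents, are decidable [Genest et al., 2013; see also Lehaut et al., 2026]. The general control problem is undecidable [Gimbert, 2022]. Similarly, the modal logic of products of two frames is decidable [Gabbay and Shehtman, 1998], and undecidability starts with three [Hirsch et al., 2002]. Theorem 1 needs only two agents because its obstacle is finiteness alone: every specification in our reduction has an implementation if infinite memory is allowed.

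Our setting resembles the clandestine games of Naumov and Orejola [2023], where an operation may change anything that the agents outside the acting coalition cannot see. Their canonical game admits every transition compatible with concealment and with the promised outcome. It also attaches new witnesses along a tree, so that they impose no unintended constraints on each other. Both devices have analogues here, in Definition 7 and Lemma 2 respectively. Our main difficulty is to keep the construction finite.

Three ideas are borrowed. Gillibert [2014] derived finiteness of an automaton semigroup from the absence of a deterministic tiling. Chalopin and Chepoi [2020] used four-way deterministic tiles in concurrency theory. Completing partial injections to permutations goes back to Hall [1949].

## 3 Tiles and Tables

A *tile* is a unit square with four colours, called west, south, east and north. Write $t\,\mathsf H\,u$ if $east(t)=west(u)$, and $t\,\mathsf V\,u$ if $north(t)=south(u)$. A *tiling* by a finite set $\Theta$ is a map $\theta:\mathbb Z^2\to\Theta$ such that $\theta(m,n)\,\mathsf H\,\theta(m+1,n)$ and $\theta(m,n)\,\mathsf V\,\theta(m,n+1)$. It is *periodic* if it has both a horizontal and a vertical period. The set $\Theta$ is *deterministic* if the colours of any two adjacent sides determine at most one of its tiles.

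We rely on two published results.

- Some deterministic set has a tiling but no periodic tiling [Kari and Papasoglu, 1999].
- From a Turing machine one can compute a deterministic set that has a tiling iff the machine does not halt [Lukkarila, 2009].

Taking the Cartesian product of the two sets gives the following.

**Proposition 1.** *From a Turing machine one can compute a nonempty deterministic set $\Theta$ without periodic tilings such that the machine halts iff $\Theta$ has no tiling.*

From now on, $\Theta$ is nonempty and deterministic. A pair of tiles $(t,v)$ is *dead* if no tile $u$ satisfies both $t\,\mathsf V\,u$ and $v\,\mathsf H\,u$. We also declare $(t,\bot)$ dead for every tile $t$, where $\bot$ is a new symbol.

A *frame* is a set $F$ with two relations $\xrightarrow{a}$ and $\xrightarrow{b}$.

**Definition 2.** A *table* for a frame $F$ consists of nonempty directed graphs $Q_1,Q_2$ and a map $f:Q_1\times Q_2\to F$ such that, for all $p\in Q_1$ and $r\in Q_2$,

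1. $\{f(p',r)\mid p\to p'\}$ is the set of $a$-successors of $f(p,r)$;
2. $\{f(p,r')\mid r\to r'\}$ is the set of $b$-successors of $f(p,r)$.

The table is *finite* if both graphs are finite.

In modal terminology, $f$ is a p-morphism from a product frame.

## 4 Concealment Principle

Let one agent follow a path $p_0\to p_1\to\cdots$ and the other a path $r_0\to r_1\to\cdots$. Each path is concealed from the other agent, so every pair $(p_m,r_n)$ can occur. Hence

$$f(p_m,r_{n+1})\xrightarrow{a}f(p_{m+1},r_{n+1})\quad\text{and}\quad f(p_{m+1},r_n)\xrightarrow{b}f(p_{m+1},r_{n+1}).\tag{1}$$

This suggests using the frame $(\Theta,\mathsf H,\mathsf V)$. By (1) and determinism, the values on the two axes would determine the whole quadrant. However, the agents choose their axes independently, and they can run into a dead pair. In general, this frame has no table at all.

We could add a state that precedes and follows everything. But then a table could use this state in place of any tile off the axes, and nothing would be forced.

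The remedy is to make the extra state record the tile $v$ to its left, and to allow it above a tile $t$ only when $(t,v)$ is dead. A table can then abandon a tiling only where it cannot be continued. The remaining components of the frame below are there to make a finite table possible.

## 5 Specification

**Definition 3.** The frame $F$ consists of the *tiles* $t\in\Theta$, their *shadows* $\bar t$, and the *ghosts* $(A,v)$, where $A\subseteq\Theta$ and $v\in\Theta\cup\{\bot\}$. Its relations are as follows.

| state | $a$-successors | $b$-successors |
|---|---|---|
| $t$ | tiles $u$ with $t\,\mathsf H\,u$; all ghosts $(A,t)$ | tiles $u$ with $t\,\mathsf V\,u$; all shadows; all ghosts $(A,v)$ with $(t,v)$ dead |
| $\bar t$ | shadows $\bar u$ with $t\,\mathsf H\,u$; all ghosts | the same as for $t$ |
| $(A,v)$, $A\ne\varnothing$ | all ghosts | tiles in $A$; all shadows; all ghosts |
| $(\varnothing,v)$ | all states of $F$ | all shadows; all ghosts |

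Every state reaches every state by the word $ba$, through $(\varnothing,\bot)$. Thus, the map of any table is onto $F$.

**Definition 4.** Number the states of $F$ from $1$ to $|F|$. The specification $S_\Theta$ extends $F$ with counter states $1,\dots,|F|$. It has a $c$-transition from each state of $F$ to its number, and from each $k>1$ to $k-1$. Its initial state is $(\varnothing,\bot)$.

The next two lemmas are proved in Appendix B.

**Lemma 1.** *Suppose $a$ and $b$ are independent and $c$ is dependent on both. Then $S_\Theta$ has a finite implementation iff $F$ has a finite table. The same holds with both occurrences of "finite" removed.*

A *column graph* $(G,g)$ is a finite directed graph without self-loops, labelled by tiles, in which each edge $z\to z'$ satisfies $g(z)\,\mathsf V\,g(z')$ and the successors of each vertex have distinct labels. It is *full* if, for each vertex $z$, every tile $u$ with $g(z)\,\mathsf V\,u$ labels a successor of $z$.

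**Lemma 2.** *If $\Theta$ has no tiling, then there is a family $\mathcal G$ of full column graphs, of bounded size and closed under isomorphism, with two properties.*

1. *For each tile $t$, some member has a vertex labelled $t$ without incoming edges. We fix one, and call the graph the* seed *for $t$ and the vertex its* source.
2. *Let $(G,g)\in\mathcal G$, let $z_0$ be a vertex, and let $g(z_0)\,\mathsf H\,u$. Then some $(G',g')\in\mathcal G$ shares with $G$ a set of vertices $Z\ni z_0$ such that*
   - (a) *$g'(z_0)=u$, and $g(z)\,\mathsf H\,g'(z)$ for all $z\in Z$;*
   - (b) *the edges of $G'$ that end in $Z$ are exactly the edges of $G$ with both ends in $Z$;*
   - (c) *if $z\to z'$ is an edge of $G$ with $z\in Z$ and $z'\notin Z$, then $(g'(z),g(z'))$ is dead.*

Soundness of the reduction is proved in Appendix A.

**Theorem 2 (soundness).** *If $F$ has a finite table and $\Theta$ has a tiling, then $\Theta$ has a periodic tiling.*

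The next two sections establish completeness.

## 6 Canonical Table

Suppose that $\Theta$ has no tiling. Fix $\mathcal G$ from Lemma 2, and let $d\ge2$ bound the number of vertices of its members. Put $M=|\Theta|(2|F|+1)$, and fix a set $I$ of *names* with

$$|I|=(Md+1)(d+1)+(Md+2|F|+1).\tag{2}$$

Informally, the second agent walks in a graph that says nothing about tiles. The first agent does not know where the second one is, so its state prescribes an outcome for every possible position.

**Definition 5.** A *site* is a pair $(B,i)$, where $i\in I$, $B\subseteq I\setminus\{i\}$ and $|B|\le d$. Its *name* is $i$, and it *mentions* the names in $B\cup\{i\}$. The graph $Q_2$ consists of all sites, with $(B,i)\to(B',i')$ iff $i\in B'$.

Note that sites with the same name have the same successors.

Given a set $P$ of sites and a map $g:P\to\Theta$, a name is *taken* if it is the name of a site in $P$. It is *free* if no site in $P$ mentions it. For an untaken name $i$, let

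$$A(i)=\{g(B',i')\mid (B',i')\in P,\ i\in B'\}.$$

Thus, an untaken name $i$ is free iff $A(i)=\varnothing$.

**Definition 6.** A *chart* is a triple $C=(P,g,\mu)$, where $P$ is a set of sites with distinct names, $g:P\to\Theta$, and $\mu:Q_2\to\Theta\cup\{\bot\}$, such that

1. the labelled subgraph of $Q_2$ induced by $P$ is a disjoint union of at most $M$ members of $\mathcal G$;
2. every tile labels at least two sites in $P$;
3. for each ghost $(A,v)$, there are at least two untaken names $j$ such that $A(j)=A$ and $\mu$ equals $v$ on all sites named $j$.

For a chart $C$ and a site $\rho=(B,i)$, define $f(C,\rho)$ as follows.

- If $\rho\in P$, it is the tile $g(\rho)$.
- If $\rho\notin P$ but $i$ is the name of some $z\in P$, it is the shadow of $g(z)$.
- If $i$ is untaken, it is the ghost $(A(i),v)$. Here $v=\mu(\rho)$ if $(g(z),\mu(\rho))$ is dead for every $z\in P$ whose name is in $B$. Otherwise, $v=\bot$.

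The first agent is allowed every operation that is legal wherever the second agent happens to be.

**Definition 7.** The graph $Q_1$ consists of all charts, with $C\to C'$ iff $f(C,\rho)\xrightarrow{a}f(C',\rho)$ for every site $\rho$.

Both graphs are finite. We build charts by three operations.

- To *place* vertices of a graph, give each a new name $j$ and represent it by the site $(B,j)$, where $B$ is the set of names of its predecessors.
- To *place a seed over a name $i$*, place its vertices, but give its source $B=\{i\}$.
- To *add a palette*, choose two new names for each ghost $(A,v)$. Over each of them place the seed for every tile in $A$, and set $\mu=v$ on all sites with these two names.

A palette uses at most $2|F||\Theta|$ seeds and secures items 2 and 3 of Definition 6. A palette alone, with $\mu=\bot$ elsewhere, is a chart. Hence $Q_1$ is nonempty.

## 7 Completeness

We check the two conditions of Definition 2, starting with the second.

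**Lemma 3.** *The set $\{f(C,\rho')\mid\rho\to\rho'\}$ is the set of $b$-successors of $f(C,\rho)$.*

*Proof.* Let $i$ be the name of $\rho$. If $i$ is taken, let $z\in P$ be the site with this name and let $t=g(z)$, so that $f(C,\rho)$ is $t$ or $\bar t$. We compare the two sets on each kind of state.

**Tiles.** These arise from the successors of $\rho$ in $P$. If $i$ is taken, they are the successors of $z$ in $P$. By fullness, their labels are exactly the tiles $u$ with $t\,\mathsf V\,u$. If $i$ is untaken, their labels form $A(i)$.

**Shadows.** Let $u$ be any tile. Some site in $P$ has label $u$ and a name $j\ne i$. Because $d\ge2$, at least two sites $(B',j)$ have $i\in B'$. One of them is outside $P$, and its value is $\bar u$.

**Ghosts.** If $i$ is taken and a successor of $\rho$ has value $(A,v)$, then $(t,v)$ is dead by the definition of $f$. Conversely, let $(A,v)$ be any ghost, with $(t,v)$ dead if $i$ is taken. Choose a name $j\ne i$ for it by item 3 of Definition 6. The successor $(\{i\},j)$ has value $(A,v)$. ∎

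The next lemma gives a way to recognise legal operations of the first agent.

**Lemma 4.** *Let $C=(P,g,\mu)$ and $C'=(P',g',\mu')$ be charts, and let $Z=P\cap P'$. Then $C\to C'$, provided that*

1. *$g(z)\,\mathsf H\,g'(z)$ for each $z\in Z$;*
2. *the name of each site in $P'\setminus Z$ is free in $C$;*
3. *each $\rho\in P\setminus Z$ has $\mu'(\rho)=g(\rho)$, and $(g'(z),g(\rho))$ is dead whenever $z\in Z$ and $z\to\rho$.*

*Proof.* Consider a site $\rho=(B,i)$.

**Case I:** $i$ is free in $C$. Then $f(C,\rho)$ has the form $(\varnothing,v)$, and every state is its $a$-successor.

**Case II:** $i$ is the name of some $z\in Z$. Then the old and new values at $\rho$ are $g(z)$ and $g'(z)$, or their shadows. Assumption 1 applies.

**Case III:** neither holds. By assumption 2, $i$ is untaken in $C'$, so $f(C',\rho)$ is a ghost. If $\rho\notin P$, this suffices, because every ghost is an $a$-successor of every shadow and every ghost. If $\rho\in P$, then no name in $B$ is free in $C$. By assumption 2, every site of $P'$ with its name in $B$ belongs to $Z$. By assumption 3, the ghost therefore has second component $g(\rho)$, as Definition 3 requires. ∎

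**Lemma 5.** *If $f(C,\rho)\xrightarrow{a}s$, then there is a chart $C'$ with $C\to C'$ and $f(C',\rho)=s$.*

*Proof.* Let $C=(P,g,\mu)$ and $\rho=(B,i)$. All new names below are distinct and are mentioned neither by $\rho$ nor by any site in $P$. This excludes at most $(Md+1)(d+1)$ names, and we need at most $Md+2|F|+1$. By (2), there are enough. We first build the part of $C'$ that produces $s$.

**Case I:** $s$ is $u$ or $\bar u$, and $i$ is the name of some $z_0\in P$. By Definition 3, $g(z_0)\,\mathsf H\,u$, and $s$ is a tile iff $\rho=z_0$. Apply Lemma 2 to the member of $\mathcal G$ that contains $z_0$ in the chart, obtaining $Z$ and $(G',g')$. Keep the sites of $Z$, with the labels $g'$, and place the other vertices of $G'$. Sites in $Z$ mention no new names. Thus, by item 2(b) of Lemma 2, the resulting sites induce exactly $G'$.

**Case II:** $s$ is $u$ or $\bar u$, and $i$ is untaken. By Definition 3, $i$ is free. Put $Z=\varnothing$. Take the seed for $u$, represent its source by a site $(B',i)$, and place its other vertices. If $s=u$, choose $B'=B$. If $s=\bar u$, choose $B'\ne B$ to be empty or to consist of one new name.

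**Case III:** $s$ is a ghost $(A,v)$. Put $Z=\varnothing$. Place the seed for each tile in $A$ over $i$, and set $\mu'(\rho)=v$.

In every case, now add a palette, set $\mu'=g$ on $P\setminus Z$, and set $\mu'=\bot$ wherever it is still undefined. These assignments can overlap only in Case III with $\rho\in P$. There they agree, since Definition 3 gives $v=g(\rho)$.

By the choice of new names, no edge joins two of the graphs just placed. There are at most $|\Theta|+2|F||\Theta|=M$ of them. So $C'$ is a chart.

Assumption 2 of Lemma 4 holds because new names are free in $C$, as is $i$ in Case II. Assumptions 1 and 3 follow from the choice of $\mu'$ and, in Case I, from items 2(a) and 2(c) of Lemma 2. Hence $C\to C'$.

In Cases I and II, the name $i$ is taken in $C'$ by a site labelled $u$, and this site is $\rho$ iff $s$ is a tile. In Case III, neither $i$ nor any name in $B$ is taken in $C'$, and the set $A(i)$ computed in $C'$ is $A$. Thus, $f(C',\rho)=s$ in all cases. ∎

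Definition 7 and Lemmas 3 and 5 yield the following.

**Theorem 3 (completeness).** *If $\Theta$ has no tiling, then $F$ has a finite table.*

*Proof of Theorem 1.* The transitive case is in Appendix C. Otherwise, there are independent actions $a,b$ and an action $c$ dependent on both. Given a Turing machine, take $\Theta$ from Proposition 1. By Theorems 2 and 3, the machine halts iff $F$ has a finite table. By Lemma 1, this happens iff $S_\Theta$ has a finite implementation. The problem belongs to $\Sigma^0_1$ because finite automata can be enumerated and tested for bisimilarity. ∎

**Corollary 1.** *Over the alphabet of the lamp:*

1. *no computable function of a finite specification bounds the size of its smallest finite implementation, when one exists;*
2. *some finite specification has an implementation, but no finite one.*

*Moreover, it is undecidable whether a finite frame is a p-morphic image of a product of two finite graphs.*

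*Proof.* A computable bound would make synthesis decidable. The last statement follows from Proposition 1 and Theorems 2 and 3.

For item 2 we use a lemma of Gabbay and Shehtman [1998]; see also [Gabbay et al., 2003, Chapter 5]. It says that a countable rooted frame is a p-morphic image of a product if its two relations commute and satisfy the Church–Rosser property: whenever $s\xrightarrow{a}s_1$ and $s\xrightarrow{b}s_2$, some $s_3$ has $s_1\xrightarrow{b}s_3$ and $s_2\xrightarrow{a}s_3$.

In $F$, both compositions of the relations are universal: $ba$ passes through $(\varnothing,\bot)$, and $ab$ through some $(\Theta,v)$. For the Church–Rosser property, take $s_3=(\varnothing,\bot)$ if $s_2$ is not a tile. Suppose $s_2$ is a tile $v$. If $s_1\in\{t,\bar t\}$ and $(t,v)$ is not dead, take the tile that witnesses this. Otherwise, take $(\varnothing,v)$.

Thus, by Lemma 1, every $S_\Theta$ has an implementation. For the Kari–Papasoglu set, Theorem 2 excludes a finite one. ∎

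## 8 Conclusion

Two mutually concealed actions and one action dependent on both make finite-state synthesis up to bisimulation undecidable. Every alphabet without this pattern admits a polynomial-time test. Our specifications use nondeterminism in both concealed actions. It would be interesting to know whether the problem becomes decidable for two agents when the private actions of one of them are deterministic in the specification.

# Technical Appendix

## A Soundness

*Proof of Theorem 2.* Let $f$ be the map of a finite table and let $\theta$ be a tiling. Since $f$ is onto, some pair has $f(p_0,r_0)=\theta(0,0)$. By Definition 2, there are paths $p_0\to p_1\to\cdots$ and $r_0\to r_1\to\cdots$ with $f(p_m,r_0)=\theta(m,0)$ and $f(p_0,r_n)=\theta(0,n)$.

*Claim.* $f(p_m,r_n)=\theta(m,n)$ for all $m,n\ge0$.

*Proof of Claim.* We use induction on $m+n$. Put $t=\theta(m+1,n)$, $v=\theta(m,n+1)$ and $s=f(p_{m+1},r_{n+1})$. By (1) and the induction hypothesis, $v\xrightarrow{a}s$ and $t\xrightarrow{b}s$. The first transition makes $s$ a tile or a ghost $(A,v)$. The second excludes the ghost, because $\theta(m+1,n+1)$ shows that $(t,v)$ is not dead. So $s$ is a tile with the same west and south colours as $\theta(m+1,n+1)$. By determinism, they are equal. ⊠

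By finiteness, $p_m=p_{m'}$ and $r_n=r_{n'}$ for some $m<m'$ and $n<n'$. By the claim, columns $m,m'$ of the quadrant coincide, and so do rows $n,n'$. Repeating the block $[m,m')\times[n,n')$ gives a periodic tiling. ∎

## B Auxiliary Lemmas

*Proof of Lemma 1.* (⇒) Let $Q_1$ consist of the joint states of $loc(a)$ reachable from the initial one by $a$-transitions, with these transitions as edges. Define $Q_2$ from $b$ in the same way. The two coalitions are disjoint. Thus, each pair $(p,r)$, with all other agents in their initial states, is a global state reachable by a word in $a^*b^*$. It is bisimilar to a state $f(p,r)\in F$. This state is unique, because different states of $F$ have maximal $c$-runs of different lengths. The matching of $a$-transitions and of $b$-transitions gives the two conditions of Definition 2.

(⇐) Choose agents $1\in loc(a)\cap loc(c)$ and $2\in loc(b)\cap loc(c)$. Give agent $k$ the local states $Q_k\sqcup\{1,\dots,|F|\}$, and every other agent a single state. Actions $a$ and $b$ follow the edges of $Q_1$ and $Q_2$. Action $c$ takes $(p,r)$ to $(n,n)$, where $n$ is the number of $f(p,r)$, and takes $(n,n)$ to $(n-1,n-1)$ for $n>1$. Other actions have no transitions. Start from a pair with value $(\varnothing,\bot)$. The map $f$, extended by $(n,n)\mapsto n$, is a bisimulation.

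Both constructions preserve finiteness. ∎

We turn to Lemma 2. Suppose $\Theta$ has no tiling. By König's lemma, there is $N\ge1$ such that no $N\times N$ square can be tiled.

For a tile $v$ and words of colours $x,y$, write $\delta_v(x)=y$ if some row of matching tiles, placed immediately to the right of $v$, has south word $x$ and north word $y$. The empty word is mapped to itself. West and south colours determine a tile, so $\delta_v$ is a partial function. West and north colours do too, so it is injective.

A *propagation* in a column graph is a partial map $\lambda$ from vertices to words such that

$$\lambda(z')\simeq\delta_{g(z')}(\lambda(z))\tag{3}$$

for every edge $z\to z'$ with $\lambda(z)$ defined. Here $\simeq$ means that both sides are undefined, or both are defined and equal. The graph is *coherent* if, for every vertex $z_0$ and word $x$, some propagation has $\lambda(z_0)=x$.

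**Lemma 6.** *There is a full coherent column graph $G_0$ in which every tile occurs.*

*Proof.* Let $X$ be the set of words of colours of length at most $N$. For each tile $v$, define a permutation $\pi_v$ of $X\times\{0,1\}$:

- $(x,0)$ goes to $(\delta_v(x),0)$ if this is defined, and to $(x,1)$ otherwise;
- $(y,1)$ goes to $(\delta_v^{-1}(y),1)$ if this is defined, and to $(y,0)$ otherwise.

Choose a finite group $\Gamma$, acting on $X\times\{0,1\}$ on the right, and a monoid homomorphism $h:\Theta^*\to\Gamma$ such that $h(v)$ acts as $\pi_v$ and $h$ is injective on words of length at most $N$. For this, take the product of the symmetric group on $X\times\{0,1\}$ with a finite quotient of the free group on $\Theta$ that separates these words. Such a quotient exists because free groups are residually finite.

Let $G_0$ have vertices $(t,\gamma)\in\Theta\times\Gamma$, labelled $t$, and edges $(t,\gamma)\to(v,\gamma h(v))$ for $t\,\mathsf V\,v$. Distinct paths with at most $N$ edges from the same vertex have distinct ends. In particular, there are no self-loops, so $G_0$ is a full column graph. Fix $z_0=(t_0,\gamma_0)$ and a word $x$.

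**Case I:** $|x|\le N$. Put $\lambda(t,\gamma)=y$ iff $(x,0)\gamma_0^{-1}\gamma=(y,0)$. Then (3) holds by the definition of $\pi_v$.

**Case II:** $|x|>N$. Call a path $z_0,\dots,z_k$ *successful* if $\delta_{g(z_k)}\circ\dots\circ\delta_{g(z_1)}$ is defined at $x$. Such a path yields a tiled rectangle of width $|x|$ and height $k$, so $k<N$. Hence each vertex ends at most one successful path. Define $\lambda$ at these vertices as the resulting word. An extension of a successful path by one edge has at most $N$ edges, so no other successful path has the same end. This gives (3). ∎

**Lemma 7 (shift).** *Let $(G,g)$ be coherent and let $g(z_0)\,\mathsf H\,u$. There are a set $Z\ni z_0$ and labels $g'$ on $Z$ that satisfy items 2(a) and 2(c) of Lemma 2. With these labels, the subgraph induced by $Z$ is a coherent column graph, all of whose vertices are reachable in it from $z_0$.*

*Proof.* Take a propagation $\lambda$ whose value at $z_0$ is the one-letter word $north(u)$. Let $Z$ be the set of vertices reachable from $z_0$ within its domain. For $z\in Z$, let $g'(z)$ be the tile with west colour $east(g(z))$ and north colour $\lambda(z)$. It is $u$ for $z_0$, it exists by (3) for the other vertices, and it is unique by determinism. This gives item 2(a).

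Consider an edge $z\to z'$ with $z\in Z$. If $z'\notin Z$, then $\lambda(z')$ is undefined, and (3) gives item 2(c). If $z'\in Z$, then the tile witnessing (3) is $g'(z')$, so $g'(z)\,\mathsf V\,g'(z')$.

Suppose two successors of a vertex have the same new label. Their old labels then have the same east colour. They also have the same south colour, so they coincide, and the successors are equal. Thus, we have a column graph.

For coherence, fix $z_1\in Z$ and a word $x$. Take a propagation $\kappa$ in $G$ with $\kappa(z_1)=\lambda(z_1)x$. For $z\in Z$, put $\kappa'(z)=y$ iff $\kappa(z)=\lambda(z)y$. Every edge $z\to z'$ inside $Z$ satisfies

$$\delta_{g(z')}(\lambda(z)\,y)\simeq\lambda(z')\,\delta_{g'(z')}(y),$$

because the first tile of the row must be $g'(z')$. Hence $\kappa'$ is a propagation for $g'$, and $\kappa'(z_1)=x$. ∎

To *refill* a column graph, consider each vertex $z$ and each tile $u$ with $g(z)\,\mathsf V\,u$ that labels no successor of $z$. For each such pair, add a separate copy of $G_0$ and one edge from $z$ to a vertex of that copy labelled $u$. The result is a full column graph.

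**Lemma 8.** *Refilling preserves coherence.*

*Proof.* A propagation that starts in a new copy can stay in that copy, because no edge leaves it. For one that starts in the old graph, take a propagation $\lambda$ there. For each new edge $z\to z'$ into a copy such that $\delta_{g(z')}(\lambda(z))$ is defined, extend $\lambda$ by a propagation of that copy with this value at $z'$. Leave $\lambda$ undefined on the remaining copies. Each copy is entered by only one edge, so (3) holds throughout. ∎

*Proof of Lemma 2.* Obtain the seed for $t$ by refilling a single vertex labelled $t$. Let $\mathcal G$ consist of all graphs obtained, up to isomorphism, from seeds by repeatedly shifting and then refilling. By Lemmas 7 and 8, they are full and coherent. Refilling adds no edge that ends in an old vertex, so items 1 and 2 hold. It remains to bound the size.

Fix a sequence of graphs produced in this way. The *age* of a vertex is the number of refills performed since it was created, not counting the one that created it. Age never increases along an edge. An edge between vertices of equal age comes from a single copy of $G_0$.

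Vertices of age at least $N$, and the edges between them, were present in each of the last $N$ graphs. A path through $N$ such vertices would therefore tile an $N\times N$ square: its labels match vertically in each graph, and horizontally from one graph to the next. So a simple path has fewer than $N$ vertices of age at least $N$. It also has at most $|G_0|$ vertices of each smaller age. Its length is thus at most $L=N(|G_0|+1)$.

The set $Z$ kept by a shift is reachable from one vertex, and out-degrees are at most $|\Theta|$. Hence $|Z|\le(|\Theta|+1)^L$. After refilling, there are at most $|Z|(1+|\Theta||G_0|)$ vertices. This bound also covers the seeds and does not depend on the sequence. ∎

## C Decidability

Suppose dependence is transitive, with equivalence classes $\Sigma_1,\dots,\Sigma_m$. Let $S_k$ be the specification $S$ with only its $\Sigma_k$-transitions retained.

**Lemma 9.** *A finite $S$ has a finite implementation iff it is bisimilar to the interleaving of $S_1,\dots,S_m$.*

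*Proof.* (⇒) Different classes involve disjoint sets of agents. So any implementation is an interleaving of systems $T_k$ over $\Sigma_k$. Restricting the bisimulation to $\Sigma_k$ shows that $T_k$ is bisimilar to $S_k$. Interleaving preserves bisimilarity.

(⇐) It suffices to implement each $S_k$. We use a standard bounded time-stamping device; see [Israeli and Li, 1993]. Order $\Sigma_k$ linearly. Each action $\sigma\in\Sigma_k$ has a register, copied at all agents of $loc(\sigma)$ and changed only by $\sigma$. It holds a state of $S_k$ and a bit $\beta_\sigma(\tau)$ for each other $\tau\in\Sigma_k$. For $\sigma<\tau$, say that $\sigma$ *beats* $\tau$ if $\beta_\sigma(\tau)=\beta_\tau(\sigma)$, and that $\tau$ beats $\sigma$ otherwise.

Initially, all registers hold the initial state and zero bits, so the least action beats all others. Actions in $\Sigma_k$ are pairwise dependent, so the participants of any $\sigma$ can read every register. To perform $\sigma$, they find the action that beats all others and choose a $\sigma$-transition from the state in its register. They store the target in the register of $\sigma$ and set its bits so that $\sigma$ beats all others. Mapping each reachable global state to the state in the winning register is a bisimulation. ∎

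The interleaving has at most $|S|^m$ states, and bisimilarity of finite systems is decidable in polynomial time. For a fixed alphabet, Lemma 9 therefore gives the polynomial-time test claimed in Theorem 1.
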